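\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title[A short proof of synchronization by noise]{A short proof of
synchronization by noise for order-preserving random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flandoli, Gess and Scheutzow on weak
synchronization for strongly mixing, order-preserving random dynamical systems
on Polish spaces. By comparing two trajectories started at different times, we
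show directly that pullback trajectories are Cauchy in probability. Neither
invariant random measures nor estimates on the size of order intervals are
needed. The proof also gives more: the limit distribution only has to
concentrate on sets bounded from one side, rather than on intervals.
\end{abstract}

\maketitle

\section{Introduction}

In this note we revisit weak synchronization for an order-preserving random
dynamical system\footnote{Definitions, and the textbook facts that we use, are
collected in Appendix \ref{sec:app}.} (RDS) $\varphi$ on a Polish space $(E,d)$
with a closed partial order. Suppose that $\varphi$ is strongly mixing, so that
the law of $\varphi_t(\cdot,x)$ tends to a limit $\mu$ which does not depend on
$x$. The problem is to upgrade this convergence in law to
\begin{equation}\label{eq:sync}
  d(\varphi_t(\theta_{-t}\omega,x),a(\omega))\to0
  \quad\text{in probability as }t\to\infty,
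\end{equation}
for every $x\in E$, with one invariant random point $a$ determined by the past.
Flandoli, Gess and Scheutzow \cite[Theorem 2.6]{FGS17} achieved this under the
condition
\begin{equation}\label{eq:two}
  \sup_{f\le g}\mu([f,g])=1.
\end{equation}
Their theorem allows arbitrary stationary noise and an arbitrary closed order,
and they applied it to stochastic porous media equations.

More precisely, we reach the same conclusion, in the same generality, from the
weaker condition
\begin{equation}\label{eq:one}
  \sup_{f\in E}\mu(\{z\in E:\ f\le z\})=1.
\end{equation}
The idea is as follows. Let $f$ lie below most of the mass of $\mu$, and start a
trajectory from $f$ at time $-t$. A trajectory started from any $x$ at a much
earlier time $-s$ has law close to $\mu$ at time $-t$. Thus, up to a small
error, it lies above the first one at time $-t$, and hence at time $0$. At time
$0$ both have law close to $\mu$, if $t$ is large. But two random variables that
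are nearly ordered and both nearly $\mu$-distributed are nearly equal. So all
trajectories started early enough are close to one and the same random variable,
which is the Cauchy property behind \eqref{eq:sync}.

The only earlier proof in this generality that we know of is the one in
\cite{FGS17}. It compares the trajectories of $f$ and $g$ started at the
\emph{same} time, so the point $a$ has to come from a separate construction. An
invariant random measure is obtained from a compactness theorem for random
measures \cite[Lemma 2.5]{FGS17}. It is shown to be a Dirac measure by means of
the normality of the order on compact sets \cite[Proposition 2.3]{FGS17}, and
three further steps establish attraction. Comparing \emph{different} starting
times yields existence and attraction from a single estimate. The random
measure, the notion of normality and the upper bound $g$ all drop out.

Two ingredients are adapted from \cite{FGS17}, and both are proved in full
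below. Proposition \ref{pro:order} is a version of
\cite[Proposition 2.4]{FGS17} for random variables that are only approximately
ordered. Its proof follows the one given there, whose second half also appears
in Fritz's proof of the antisymmetry of the stochastic order \cite{F19}. The
device of passing to a deterministic neighborhood of a compact set, which makes
independence assumptions unnecessary, comes from Step 5 of the proof of
\cite[Theorem 2.6]{FGS17}.

We add a few words on related work. Starting a monotone system from a least
state further and further in the past is the backward scheme of Loynes
\cite{L62}, and our argument may be read as a version of it in which the least
state exists only approximately. Synchronization for strongly mixing,
order-preserving RDS goes back to Chueshov and Scheutzow \cite{CS04}, who worked
on admissible subsets of ordered Banach spaces. A variant for normal cones and
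mixing in total variation is due to Gess \cite{G13}. For Markov processes with
additional structure, Butkovsky and Scheutzow \cite{BS20} obtained quantitative
estimates for ordered and nearly ordered pairs, and exponential rates of
synchronization.

Outline of the paper: Section \ref{sec:main} contains the whole proof, followed
by some extensions and an example separating \eqref{eq:one} from \eqref{eq:two}.
Appendix \ref{sec:app} fixes the terminology.

\subsection{Notation}
For $A\subseteq E$ we write $A^c$ for the complement, $B_\beta(A)$ for the open
$\beta$-neighborhood, and
\[
  \up A:=\{z\in E:\ y\le z\text{ for some }y\in A\},\qquad \up f:=\up\{f\}.
\]
Intervals are denoted by $[f,g]:=\{z: f\le z\le g\}$, and the law of a random
variable $U$ by $\LL(U)$. We fix a metric $\rho$ for weak convergence of
probability measures on $E$.

\section{Synchronization for order-preserving systems}\label{sec:main}

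Throughout, $E$ is a Polish space and ``$\le$'' is a partial order whose graph
$M:=\{(x,y): x\le y\}$ is closed in $E\times E$. If $K$ is compact, then $\up K$
is closed: when $k_n\le z_n\to z$ with $k_n\in K$, any limit point $k$ of $(k_n)$
satisfies $k\le z$.

Convergence in probability can be characterized by almost surely convergent
subsequences, so \eqref{eq:sync} depends only on the topology of $E$. We
therefore take $d$ to be complete and bounded by $1$. To measure how far a pair
is from being ordered, we use its distance to $M$,
\[
  r(x,y):=\inf\{d(x,x')+d(y,y'):\ x'\le y'\}.
\]
The function $r$ is continuous, $0\le r\le d\le1$, and $r(x,y)=0$ if and only if
$x\le y$.

\begin{pro}\label{pro:order}
Let $\mu$ be a probability measure on $E$ and let $\e>0$. There is a
$\delta\in(0,1)$ such that every pair $(U,V)$ of $E$-valued random variables with
\[
  \rho(\LL(U),\mu)<\delta,\qquad \rho(\LL(V),\mu)<\delta,\qquad
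  \E\, r(U,V)<\delta
\]
satisfies $\E\, d(U,V)<\e$.
\end{pro}

\begin{proof}
Suppose not, and take a counterexample $(U_n,V_n)$ for each $\delta=2^{-n}$. The
marginal laws converge, so by Prokhorov's theorem the joint laws are tight and a
subsequence converges in law to some pair $(U,V)$. Both $U$ and $V$ have law
$\mu$. Since $r$ and $d$ are bounded and continuous, $\E\,r(U,V)=0$ and
$\E\,d(U,V)\ge\e$. Thus $U\le V$ a.s., and we obtain a contradiction by showing
that also $V\le U$ a.s.

The open set $M^c$ is a countable union of open rectangles $A\times B$. Fix one
of them and a compact set $K\subseteq A$. Then $\up K$ contains $K$ and does not
meet $B$. Almost surely, $U\in\up K$ implies $V\in\up K$. Hence
\begin{align*}
  \PP(V\in K,\ U\in B)&\le\PP(V\in\up K,\ U\notin\up K)\\
  &=\PP(V\in\up K)-\PP(U\in\up K)=0.
\end{align*}
Inner regularity of $\mu$ gives $\PP((V,U)\in A\times B)=0$. Therefore
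$(V,U)\in M$ a.s.
\end{proof}

Since $[f,g]\subseteq\up f$, the following theorem contains
\cite[Theorem 2.6]{FGS17}.

\begin{thm}\label{thm:main}
Suppose that the RDS $\varphi$ preserves the order and is strongly mixing, and
that its limit distribution $\mu$ satisfies $\sup_{f\in E}\mu(\up f)=1$. Then
there is an $\F_0$-measurable, $\varphi$-invariant random variable
$a:\Omega\to E$ such that \eqref{eq:sync} holds for every $x\in E$.
\end{thm}

\begin{proof}
Write $\Phi_t(x):=\varphi_t(\theta_{-t}\omega,x)$. The random map $\Phi_t$ is
continuous and order-preserving. For each $x$, the variable $\Phi_t(x)$ is
$\F_0$-measurable and has the same law as $\varphi_t(\cdot,x)$, which tends to
$\mu$.

\textit{Step 1:} We show that for every $\e>0$ there are $f\in E$ and $t\ge0$
with
\begin{equation}\label{eq:key}
  \limsup_{s\to\infty}\E\, d(\Phi_t(f),\Phi_s(x))\le\e
  \quad\text{for all }x\in E.
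\end{equation}
Take $\delta$ from Proposition \ref{pro:order}. By hypothesis and inner
regularity, there are $f\in E$ and a compact set $K\subseteq\up f$ with
$\mu(K^c)<\delta$. Fix $t$ with $\rho(\LL(\Phi_t(f)),\mu)<\delta$, and for
$\beta>0$ put
\[
  S_\beta:=\sup_{z\in B_\beta(K)}r(\Phi_t(f),\Phi_t(z)).
\]
For each $\omega$, the function under the supremum is continuous in $z$. The
supremum may thus be taken over a countable dense subset of $B_\beta(K)$, so
$S_\beta$ is measurable. The same function vanishes on the compact set $K$,
because $\Phi_t$ preserves the order. Hence $S_\beta\to0$ for each $\omega$ as
$\beta\downarrow0$. By dominated convergence we can fix $\beta>0$ with
\begin{equation}\label{eq:beta}
  \E S_\beta+\mu(K^c)<\delta.
\end{equation}

Now let $x\in E$ and $s\ge t$. The cocycle property gives
$\Phi_s(x)=\Phi_t(Z_s)$, where $Z_s:=\varphi_{s-t}(\theta_{-s}\omega,x)$. So, for
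each $\omega$,
\[
  r(\Phi_t(f),\Phi_s(x))\le S_\beta+1_{\{Z_s\notin B_\beta(K)\}}.
\]
As $s\to\infty$, the law $\LL(Z_s)=\LL(\varphi_{s-t}(\cdot,x))$ tends to $\mu$.
The portmanteau theorem, applied to the closed set $B_\beta(K)^c\subseteq K^c$,
yields
\[
  \limsup_{s\to\infty}\E\, r(\Phi_t(f),\Phi_s(x))\le\E S_\beta+\mu(K^c)<\delta.
\]
Moreover, $\rho(\LL(\Phi_s(x)),\mu)\to0$. For all large $s$, Proposition
\ref{pro:order} therefore applies to $U=\Phi_t(f)$ and $V=\Phi_s(x)$. This proves
\eqref{eq:key}.

\textit{Step 2:} We pass to the limit. By \eqref{eq:key} and the triangle
inequality,
\begin{equation}\label{eq:cauchy}
  \lim_{s,s'\to\infty}\E\, d(\Phi_s(x),\Phi_{s'}(y))=0
  \quad\text{for all }x,y\in E.
\end{equation}
Fix $y$ and choose $s_n\uparrow\infty$ such that
$\sum_n d(\Phi_{s_n}(y),\Phi_{s_{n+1}}(y))$ has finite expectation. The event on
which this series converges lies in $\F_0$ and has probability one. Define
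$a:=\lim_n\Phi_{s_n}(y)$ on this event and $a:=y$ elsewhere. Then $a$ is
$\F_0$-measurable. Taking $s'=s_n\to\infty$ in \eqref{eq:cauchy} gives
$\E\,d(\Phi_s(x),a)\to0$ for every $x$, which is \eqref{eq:sync}.

Finally, for each $t\ge0$ the cocycle property gives
\[
  \varphi_t\big(\omega,\varphi_{s_n}(\theta_{-s_n}\omega,y)\big)
  =\varphi_{s_n+t}\big(\theta_{-(s_n+t)}\theta_t\omega,y\big).
\]
The left side tends to $\varphi_t(\omega,a(\omega))$ a.s., by continuity. The
right side tends to $a(\theta_t\omega)$ in probability, by \eqref{eq:sync} and
since $\theta_t$ preserves $\PP$. Hence $a$ is $\varphi$-invariant.
\end{proof}

\begin{rem}
\begin{enumerate}
\item By \eqref{eq:sync}, the point $a$ is a.s.\ unique and has law $\mu$.
Shifting by $\theta_t$ gives the forward statement
$d(\varphi_t(\omega,x),a(\theta_t\omega))\to0$ in probability.

\item Reversing the order shows that upper bounds may be used in place of lower
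bounds. The proof is the same in discrete time.

\item It suffices that for each $\delta>0$ there is a finite set $F$ with
$\mu(\up F)>1-\delta$, any two points of which are joined by a finite sequence in
$E$ whose consecutive terms are comparable. This includes the condition on
overlapping intervals in \cite[Remark 2.7]{FGS17}.

Indeed, Proposition \ref{pro:order} gives $\E\,d(\Phi_t(y),\Phi_t(z))\to0$
whenever $y\le z$. So the diameter $D_t$ of $\Phi_t(F)$ satisfies $\E D_t\to0$.
In Step 1 take any $f\in F$, a compact $K\subseteq\up F$ with $\mu(K^c)<\delta$,
and $t$ so large that, in addition, $\E D_t+\mu(K^c)<\delta$. Each $z\in K$ lies
above some $h\in F$, whence
$r(\Phi_t(f),\Phi_t(z))\le d(\Phi_t(f),\Phi_t(h))\le D_t$. Thus
$\lim_{\beta\downarrow0}S_\beta\le D_t$, and \eqref{eq:beta} holds for small
$\beta$. The rest of the proof is unchanged.
\end{enumerate}
\end{rem}

If $E$ has a least element, then \eqref{eq:one} holds for every $\mu$. Condition
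\eqref{eq:two} can fail in this case, as the next example shows.

\begin{ex}
Let $E$ be the cone of nonnegative functions in $L^1(0,1)$, with the usual order.
Put $h_u(\xi):=|\xi-u|^{-1/2}$, and let $\mu$ be the law of $h_u$ for $u$ uniform
on $(0,1)$. Then $\mu([f,g])=0$ for all $f\le g$. Otherwise
$C:=\{u: h_u\le g\}$ would have positive Lebesgue measure, and taking the
supremum of $h_u$ over a countable dense subset of $C$ would give $g=\infty$
a.e.\ on $C$.

To realize $\mu$ as a limit distribution, let $\omega$ be a Poisson process of
unit intensity on $\R\times(0,1)$, with $\theta$ the time shift. Set
$\varphi_t(\omega,x):=h_u$ if $(\tau,u)$ is the last point of $\omega$ with
$\tau\in(0,t]$, and $\varphi_t(\omega,x):=x$ if there is no such point. This RDS
is order-preserving, and $\varphi_t(\cdot,x)$ has law
$e^{-t}\delta_x+(1-e^{-t})\mu$. It satisfies the hypotheses of Theorem
\ref{thm:main}, with $f=0$, but not \eqref{eq:two}.
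\end{ex}

\appendix

\section{Background on RDS and weak convergence}\label{sec:app}

Our definitions agree with those of \cite{FGS17}. The noise is modeled by a
probability space $(\Omega,\F,\PP)$, which need not be complete, together with a
jointly measurable group $(\theta_t)_{t\in\R}$ of $\PP$-preserving maps. An
\emph{RDS} is a measurable map $\varphi:\R_+\times\Omega\times E\to E$,
continuous in its last argument, such that
\[
  \varphi_0(\omega,x)=x,\qquad
  \varphi_{t+s}(\omega,x)=\varphi_t(\theta_s\omega,\varphi_s(\omega,x))
\]
for all $s,t\ge0$, $\omega\in\Omega$ and $x\in E$. The \emph{past} $\F_0$ is the
$\sigma$-algebra generated by the variables $\varphi_h(\theta_{-s}\cdot,x)$ with
$0\le h\le s$ and $x\in E$.

The RDS is \emph{order-preserving} if $x\le y$ implies
$\varphi_t(\omega,x)\le\varphi_t(\omega,y)$ for all $t$ and $\omega$. It is
\emph{strongly mixing} with limit distribution $\mu$ if
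$\LL(\varphi_t(\cdot,x))\to\mu$ weakly as $t\to\infty$, for every $x$. A random
variable $a$ is \emph{$\varphi$-invariant} if, for each $t\ge0$, we have
$\varphi_t(\omega,a(\omega))=a(\theta_t\omega)$ a.s. \emph{Weak synchronization}
is the existence of a $\varphi$-invariant $a$ satisfying \eqref{eq:sync} for all
$x$.

We use the following facts on Borel probability measures on a Polish space; see
\cite[Chapter 1]{B99}.
\begin{enumerate}
\item Weak convergence is metrizable.
\item (Inner regularity.) The measure of a Borel set is the supremum of the
measures of its compact subsets.
\item (Portmanteau theorem.) If $\mu_n\to\mu$ weakly and $C$ is closed, then
$\limsup_n\mu_n(C)\le\mu(C)$.
\item (Prokhorov's theorem.) A weakly convergent sequence is tight, and a tight
sequence has a weakly convergent subsequence.
\end{enumerate}

\end{document}
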